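# Likelihood ratio tests in random graph models with latent communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limiting null distribution of the likelihood ratio statistic for testing an Erdős–Rényi graph $G(n,p)$ against the symmetric two-community stochastic block model. The labels are summed out, and the edge probabilities are maximized over the whole alternative, with no bound on the signal strength. If $p\le 1/2$ and $np\to\infty$ at any rate, the statistic converges in distribution to
$$2\sup_{0\le\lambda<1}\ \sum_{k\ge3}\Big(\frac{\lambda^k\xi_k}{\sqrt{2k}}-\frac{\lambda^{2k}}{4k}\Big),$$
where the $\xi_k$ are independent standard normal variables. The limit does not involve $p$, so a Wilks phenomenon holds for community detection. If $np\to d\in(1,\infty)$, we obtain an explicit Poisson analogue. The test is consistent at and above the Kesten–Stigum threshold, and we give its limit law below the threshold, where no test is consistent. The main step is to bound the likelihood uniformly across the phase transition. For this we combine a maximal inequality for the edge-resampling semigroup with a comparison to near-critical percolation.

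## 1 Introduction

The symmetric two-community stochastic block model [Holland, Laskey and Leinhardt (1983)] gives each of $n$ nodes an unobserved label $\sigma_i\in\{-1,1\}$, drawn independently and uniformly. Given the labels, the edges $a_{ij}$, $i<j$, are independent, with
$$
\mathbb P(a_{ij}=1\mid\sigma)=\begin{cases}u,&\sigma_i=\sigma_j,\\ w,&\sigma_i\ne\sigma_j.\end{cases}\tag{1}
$$
When $u>w$, the graph has two communities. When $u=w=p$, it is the Erdős–Rényi graph $G(n,p)$, which is also the $\beta$-model with all node parameters equal.

Deciding whether communities are present is the first step in choosing their number, and the likelihood ratio test (LRT) is the classical tool for such a decision. In regular models its null limit is free of nuisance parameters [Wilks (1938)]. When this persists in nonclassical settings, it is called the Wilks phenomenon [Fan, Zhang and Zhang (2001)]. Yan, Li, Xu, Yang and Zhu (2023) established it for hypotheses on the node parameters of the $\beta$-model and the Bradley–Terry model. They also noted that the work on testing for communities does not treat the LRT. For block models, Wang and Bickel (2017) bounded the statistic when too many communities are fitted, but left its limit law open.

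This leaves three questions for model (1). Is the likelihood ratio statistic bounded in probability under the null? Does it have a limit that is free of the unknown density? Does the test detect communities whenever detection is possible? Our answers are as follows.

- If the expected degree diverges, however slowly, and $p\le1/2$, the statistic converges without centering or scaling to twice the supremum of an explicit Gaussian process. One critical value serves for all these densities.
- If the expected degree tends to $d\in(1,\infty)$, the statistic converges to twice the supremum of an explicit process built from Poisson variables.
- The statistic diverges at and above the Kesten–Stigum threshold. Below the threshold it has an explicit limit law, and no test is consistent.

To our knowledge, these are the first null limit laws for a block model likelihood ratio statistic maximized over an unrestricted range of signal strengths.

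A Taylor expansion does not give these results. The Fisher information for $u-w$ vanishes under the null, and terms of every order from three upwards survive in the limit. Moreover, the likelihood is a spin glass partition function, and the maximization passes through its critical point. For one fixed signal strength at or above that point, the likelihood ratio is known to tend to zero. This says nothing about its supremum, and for normal mixtures the analogous supremum diverges [Hartigan (1985)].

We use three tools to control the supremum. The first is a dimension-free maximal inequality, which applies because lowering the signal is the same as resampling edges. The second bounds a Rényi divergence near the threshold by counting cycles in a percolation model. The third is a family of tests based on signed cycles of length up to almost $n^{1/3}$.

### 1.1 Related work

The threshold for model (1) was predicted by Decelle, Krzakala, Moore and Zdeborová (2011). For a *fixed* alternative below it, the limit of the likelihood ratio follows from Mossel, Neeman and Sly (2015) for bounded degrees and from Banerjee (2018) for growing degrees. These results use the method of Janson (1995), and the cycle expansion goes back to Aizenman, Lebowitz and Ruelle (1987). The one-point marginals of our limit processes are therefore known.

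Banerjee and Ma (2017) built spectral tests from this expansion, including adaptive ones. Yuan, Feng and Shang (2022) studied a likelihood ratio evaluated at a chosen subcritical parameter. Other tests for communities are due to Bickel and Sarkar (2016), Lei (2016) and Jin, Ke and Luo (2021). Wang and Bickel (2017) treat general block models with degrees growing faster than $\log n$. Their bound on the overfitted statistic is $O_p(n^{3/2}p^{1/2})$, or $O_p(n)$ under a balance assumption. Cerqueira and Leonardi (2020) estimate the number of blocks with a penalty of order $\log n$. Our model is narrower than theirs, and within it the statistic is $O_p(1)$.

The closest results on maximized likelihood ratios concern spiked Gaussian matrices [Onatski, Moreira and Hallin (2013); Johnstone and Onatski (2020)]. There the maximum is taken over a compact set strictly below the threshold. Du and Huang (2026) and Cheng, Liu, Shao and Xu (2026) describe the Sherrington–Kirkpatrick free energy at a given temperature at or near the critical point. We need a bound that holds at all temperatures simultaneously, on sparse as well as dense graphs.

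Our proofs borrow several ideas. Maximal inequalities from analytic semigroups originate with Stein (1970). Comparing noisy observations with erasures is the idea of information percolation [Abbe and Boix-Adserà (2020); Polyanskiy and Wu (2020)] and of Samorodnitsky (2020). The use of positive multi-overlaps in an interpolation comes from Franz and Leone (2003). Our count of surplus edges uses the exploration of Aldous (1997), and our variance bound for long cycles is of the kind used by Hopkins and Steurer (2017).

Section 2 treats growing degrees. Section 3 treats bounded degrees and power. Section 4 discusses what remains open. The theorems are proved in Section 5 and the supporting lemmas in Section 6.

## 2 Wilks-type theorems for growing degrees

Let $A=(a_{ij})$ be the adjacency matrix, and let $\mathbb P_{u,w}(A\mid\sigma)$ be its probability under (1). The likelihood is
$$L(u,w)=2^{-n}\sum_{\sigma}\mathbb P_{u,w}(A\mid\sigma),\qquad (u,w)\in[0,1]^2 .$$
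The statistics for testing $H_0:u=w$ against $u>w$, and against $u\neq w$, are
$$
\Lambda_n=2\log\frac{\max_{u\ge w}L(u,w)}{\max_q L(q,q)},\qquad
\Lambda_n^{\pm}=2\log\frac{\max_{u,w}L(u,w)}{\max_q L(q,q)} .
$$
For independent standard normal variables $\xi_3,\xi_4,\ldots$, define
$$
X_\infty(\lambda)=\sum_{k\ge3}\Big(\frac{\lambda^k\xi_k}{\sqrt{2k}}-\frac{\lambda^{2k}}{4k}\Big),\qquad |\lambda|<1 .
$$

**Theorem 1.** *Let $A\sim G(n,p)$, where $p$ may depend on $n$.*

*(a) If $p\le1/2$ and $np\to\infty$, then*
$$\Lambda_n\ \xrightarrow{L}\ \Lambda:=2\sup_{0\le\lambda<1}X_\infty(\lambda).$$

*(b) If $n^{-2/3}\le p\le1-n^{-2/3}$, then $\Lambda_n\xrightarrow{L}\Lambda$, and*
$$\Lambda_n^\pm\ \xrightarrow{L}\ 2\sup_{|\lambda|<1}X_\infty(\lambda).$$

*Both limits are finite almost surely.*

The condition $np\to\infty$ involves no logarithmic factor, so the graph may be disconnected. No condition is placed on the parameters being fitted. The next corollary states the resulting uniform calibration.

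**Corollary 1.** *For $0<\alpha<1/2$ there is $c_\alpha>0$ with $\mathbb P(\Lambda>c_\alpha)=\alpha$. For any $h_n\to\infty$,*
$$\sup_{h_n/n\,\le\, p\,\le\,1-n^{-2/3}}\big|\mathbb P_{G(n,p)}(\Lambda_n>c_\alpha)-\alpha\big|\to0 .$$

The variable $\lambda$ is the signal-to-noise ratio. For $p\le1/2$, put $d_n=np/(1-p)$ and
$$
u_\lambda=p+\lambda\sqrt{p(1-p)/n},\qquad w_\lambda=p-\lambda\sqrt{p(1-p)/n},\qquad|\lambda|\le\sqrt{d_n}.
$$
Let $\mathbb P_\lambda$ be the law of $A$ with parameters $(u_\lambda,w_\lambda)$, and let $Z(\lambda)=d\mathbb P_\lambda/d\mathbb P_0$. The Kesten–Stigum threshold is $|\lambda|=1$.

The proofs reduce $\Lambda_n$ to the maximum of $2\log Z(\lambda)$ over $[0,\lambda^*]$, where $\lambda^*=\min(10,\sqrt{d_n})$. The key lemma says that parameters near or above the threshold never compete with $Z(0)=1$.

**Lemma 1.** *Suppose $p\le1/2$ and $d_n\to d\in(1,\infty]$. For every $\delta>0$,*
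$$\lim_{b\uparrow1}\ \limsup_{n\to\infty}\ \mathbb P_0\Big(\sup_{b\le\lambda\le\lambda^*}Z(\lambda)>\delta\Big)=0 .$$
*If $d_n\ge n^{1/3}$, the same holds for $Z(-\lambda)$.*

## 3 Limit theorems for bounded degrees and under alternatives

For $1<d<\infty$, let $Y_3,Y_4,\ldots$ be independent Poisson variables with means $d^k/(2k)$. They are the limiting cycle counts of $G(n,d/n)$. Define
$$
X_d(\lambda)=\sum_{k\ge3}\Big\{Y_k\log\big(1+\lambda^kd^{-k/2}\big)-\frac{\lambda^kd^{k/2}}{2k}\Big\},\qquad|\lambda|<1 .
$$
Uniformly on $|\lambda|\le b<1$, the $k$th term is $O(b^kd^{-k/2}|Y_k-\mathbb EY_k|+b^{2k})$. This has expectation $O(b^k)$, so the series converges locally uniformly, almost surely.

**Theorem 2.** *If $A\sim G(n,p)$ and $np\to d\in(1,\infty)$, then*
$$\Lambda_n\ \xrightarrow{L}\ 2\sup_{0\le\lambda<1}X_d(\lambda),$$
*and the limit is finite almost surely.*

Unlike $\Lambda$, this limit involves the density, through the single number $d$. Next we consider alternatives.

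**Theorem 3.** *Let $A\sim\mathbb P_{\lambda_n}$ with $\lambda_n\ge0$, $p\le1/2$ and $d_n\to d\in(1,\infty]$.*

*(a) If $\lambda_n\to\lambda_0<1$, then $\Lambda_n$ converges in distribution to $2\sup_{0\le\lambda<1}X_d(\lambda)$, where now*
$$\xi_k\sim N\Big(\frac{\lambda_0^k}{\sqrt{2k}},\,1\Big)\quad(d=\infty),\qquad Y_k\sim\mathrm{Poisson}\Big(\frac{d^k+\lambda_0^kd^{k/2}}{2k}\Big)\quad(d<\infty),$$
*independently over $k$. In this case no test has both error probabilities tending to zero.*

*(b) If $\liminf\lambda_n\ge1$, then $\Lambda_n\to\infty$ in probability.*

For $\lambda\ge 0$, $X_d(\lambda)$ is nondecreasing in every $\xi_k$ or $Y_k$. The limit in (a) is therefore stochastically nondecreasing in $\lambda_0$. The LRT has no tuning parameter, yet it is consistent throughout the range where a test that knows $(u,w)$ can be consistent.

**Remark 1.** By Theorems 1 and 2, every diverging penalty on the second community, however slowly it grows, avoids overfitting in model (1).

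## 4 Discussion

We have obtained the limit laws of the LRT for community structure in model (1), from bounded to linear expected degree. Several cases are not covered.

First, the labels in (1) are equally likely, and the two communities share one internal edge probability. Our results do not apply to a maximization over class proportions, over general connectivity matrices, or over more communities. Second, the two-sided statistic is treated only when $n^{-2/3}\le p\le1-n^{-2/3}$. The obstacle is confined to Lemma 5, where the odd moments have the wrong sign for disassortative alternatives. Third, we do not know the limit when the null is a $\beta$-model with $n$ unknown degree parameters.

Finally, we give no convergence rate and report no simulations. Critical values can be obtained by simulating the series $X_d$, but we do not address the cost of computing $L(u,w)$.

## 5 Appendix

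Unless stated otherwise, $p\le1/2$, $d_n\to d\in(1,\infty]$, and $n$ is large. Positive constants $C$ and $c$, and those implicit in $\lesssim$, may depend on $d$. They do not depend on $n$, $\lambda$, $t$ or $K$. We write $N=\binom n2$, $\mu=\lambda/\sqrt n$ and $\varepsilon=|\lambda|/\sqrt{d_n}$.

For a pair $e=\{i,j\}$, put $\sigma_e=\sigma_i\sigma_j$ and $y_e=(a_e-p)/\sqrt{p(1-p)}$. Then $|y_e|\le\sqrt{n/d_n}$, so $|\mu y_e|\le\varepsilon$. The normalized moments are
$$
\omega_j:=n^{1-j/2}\,\mathbb E_0y_e^j=(1-p)\big\{d_n^{1-j/2}+(-1)^jn^{1-j}d_n^{j/2}\big\}.
$$
Thus $\omega_1=0$ and $\omega_2=1$. For $j\ge3$ we have $0\le\omega_j\le d_n^{1-j/2}\le1$ and $\omega_j\to d^{1-j/2}$.

For a set $F$ of pairs, let $y_F=\prod_{e\in F}y_e$. Call $F$ *even* if all its degrees are even. Writing $\mathbb E_\sigma$ for the average over labels,
$$
Z(\lambda)=\mathbb E_\sigma Z_\sigma(\lambda)=\sum_{F\text{ even}}\mu^{|F|}y_F,\qquad Z_\sigma(\lambda)=\prod_e(1+\mu y_e\sigma_e).\tag{2}
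$$
The $y_F$ are orthonormal under $\mathbb P_0$, and each even set is an edge-disjoint union of cycles. Hence, for complex $|z|<1$,
$$
\mathbb E_0|Z(z)|^2\le\prod_{\text{cycles }\gamma}\big\{1+(|z|^2/n)^{|\gamma|}\big\}\le\exp\Big(\sum_{k\ge3}\frac{|z|^{2k}}{2k}\Big)\le(1-|z|^2)^{-1/2}.\tag{3}
$$

Let $T_\tau$ be the symmetric Markov semigroup that resamples each pair from $\mathbb P_0$, independently with probability $1-e^{-\tau}$. Since $T_\tau y_F=e^{-\tau|F|}y_F$,
$$
T_\tau Z(\lambda)=Z(e^{-\tau}\lambda).\tag{4}
$$
The signed cycle statistics are $S_k=n^{-k/2}\sum_{|\gamma|=k}y_\gamma$, where the sum is over the $k$-cycles of the complete graph.

Finally, fix $t_0>0$ with $e^{6t_0}<\min(d,3/2)$, and put $t_n=n^{-1/3}(\log n)^4$.

### 5.1 Proof outline of Theorems 1–3

We first remove the unknown density, leaving the one-parameter process $Z(\lambda)$. On compact subsets of $(-1,1)$, this process converges to $e^{X_d}$. It then remains to prove Lemma 1.

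For an interval $I$ and an event $B$, Markov's inequality gives
$$
\mathbb P_0\Big(\sup_IZ>\delta\Big)\le\mathbb P_0(B^c)+\delta^{-1}\,\mathbb E_0\Big[1_B\sup_IZ\Big].\tag{5}
$$
We take $B$ to be the acceptance region of a test of $\mathbb P_0$ against $\{\mathbb P_\lambda:\lambda\in I\}$. Then $\mathbb E_0[1_BZ(\lambda)]=\mathbb P_\lambda(B)$ is small for each $\lambda\in I$.

By (4), the supremum in (5) is a maximal function of the semigroup. Moving it inside the expectation costs only the square root of a Rényi divergence, provided that the testing error is raised to the power $2/3$. At distance $t$ above the threshold, up to logarithms, the divergence is at most $nt^3$ and the testing error is at most $(nt^3)^{-1}$. The resulting bound $(nt^3)^{-1/6}$ is summable over dyadic $t$. Shorter cycles handle the critical window and the range below it.

### 5.2 Proofs for Lemma 1 and Theorems 1 and 2

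We need six lemmas, which are proved in Section 6.

**Lemma 2.** *Under $\mathbb P_0$,*
$$\Lambda_n=2\log\sup_{0\le\lambda\le\lambda^*}Z(\lambda)+o_p(1).$$
*If the constraint $u\ge w$ is reversed or dropped, the same holds with the interval $[-\lambda^*,0]$ or $[-\lambda^*,\lambda^*]$, respectively.*

**Lemma 3.** *Under $\mathbb P_0$, the process $Z$ converges in distribution to $e^{X_d}$ in $C[-b,b]$, for every $b<1$.*

**Lemma 4.** *Let $f\ge0$ satisfy $\mathbb E_0f=1$ and $\mathbb E_0f^{1+\theta}\le e^D$, where $0<\theta\le1$ and $D\ge1$. Let $0<2h\le H$ and $0<\rho\le1$. If an event $B$ satisfies $\mathbb E_0[1_BT_\tau f]\le\rho$ for all $\tau\in[h,H]$, then*
$$\mathbb E_0\Big[1_B\sup_{h\le\tau\le H}T_\tau f\Big]\le C\log(H/h)\,(D/\theta)^{1/2}\rho^{2/3}.$$

**Lemma 5.** *Let $\theta_n=1/\{16(1+\log n)\}$. For $n^{-1/3}\le t\le3t_0$ and $\lambda=e^t$,*
$$\log\mathbb E_0Z(\lambda)^{1+\theta_n}\le C(\log n+nt^3).$$
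*If $d_n\ge n^{1/3}$, the same holds for $\lambda=-e^t$.*

**Lemma 6.** *(a) Fix $K$ and $|\lambda|<1$. Under $\mathbb P_\lambda$, the variables $S_3,\ldots,S_K$ converge jointly in distribution to independent limits. These are $\xi_k/\sqrt{2k}$ if $d=\infty$, and $d^{-k/2}\{Y_k-d^k/(2k)\}$ if $d<\infty$. Here $\xi_k$ and $Y_k$ have the laws in Theorem 3(a) with $\lambda_0=\lambda$.*

*(b) There is $a\in(0,1/4]$ with the following property. For $4\le K\le n^a$ there is an event $B$ such that*
$$\mathbb P_0(B^c)+\mathbb P_\lambda(B)\le C(\log K)^{-15}\quad\text{whenever }e^{-4/K}\le\lambda\le\min(e^{1/K},\sqrt{d_n}).$$
*The same holds, with another event, for $\mathbb P_{-\lambda}$.*

**Lemma 7.** *For $t_n\le t\le t_0$ there is an event $B$ with $\mathbb P_0(B^c)\le1/n$ and*
$$\mathbb P_\lambda(B)\le\frac{C(\log n)^2}{nt^3}\quad\text{whenever }e^t\le|\lambda|\le\sqrt{d_n}.$$

**Proof of Lemma 1.** We treat $\lambda>0$. The proof for $\lambda<0$ is identical, using the last sentences of Lemmas 5 and 6. Let $K_0$ be a large power of two, and let $K_n$ be the largest power of two not exceeding $n^a$. We cover $[e^{-4/K_0},\lambda^*]$ by four ranges and apply (5) on each.

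*Step 1: below the threshold.* Let $K$ be a power of two in $[K_0,K_n]$, and let $I=[e^{-4/K},e^{-2/K}]$. Put $f=Z(e^{-1/K})$, so that $\mathbb E_0f^2\le K^{1/2}$ by (3). Take $B$ from Lemma 6(b). Apply Lemma 4 with $\theta=1$, $D=\log K$, $h=1/K$ and $H=3/K$. Then (5) is at most
$$C(\log K)^{-15}+C\delta^{-1}(\log K)^{1/2-10}.$$
The sum over these $K$ tends to zero as $K_0\to\infty$, uniformly in $n$.

*Step 2: the critical window.* Let $I=[e^{-4/K_n},e^{t_n}]$. Since $t_n\le1/K_n$, Lemma 6(b) with $K=K_n$ applies on all of $I$ and gives $\rho\lesssim(\log n)^{-15}$. Put $f=Z(e^{2t_n})$, $h=t_n$ and $H=2t_n+4/K_n$. By Lemma 5, we may take $D/\theta\lesssim(\log n)^{13}$. Lemma 4 then bounds (5) by
$$C(\log n)^{-15}+C\delta^{-1}(\log n)^{1+13/2-10}\to0 .$$

*Step 3: just above the threshold.* Let $t=2^jt_n\le t_0$ with $j\ge0$, and let $I=[e^t,e^{2t}]$. These intervals cover $[e^{t_n},e^{t_0}]$. Put $f=Z(e^{3t})$, $h=t$ and $H=2t$. Lemma 5 gives $D/\theta\lesssim nt^3\log n$, and Lemma 7 gives $\rho\lesssim(\log n)^2/(nt^3)$. By Lemma 4, (5) is at most
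$$n^{-1}+C\delta^{-1}(\log n)^{11/6}(nt^3)^{-1/6}.$$
There are $O(\log n)$ intervals, and $nt_n^3=(\log n)^{12}$. The sum over $j$ is therefore $O\{(\log n)^{-1/6}\}$.

*Step 4: away from the threshold.* Let $I=[e^{t_0},\lambda^*]$, and take $B$ from Lemma 7 with $t=t_0$. Then $\mathbb P_\lambda(B)\le\rho:=C(\log n)^2/n$ on $I$.

For $\lambda<\lambda^*$ we have $Z'(\lambda)=\mathbb E_\sigma[Z_\sigma(\lambda)W]$, where
$$W=\sum_e\frac{x_e}{1+\lambda x_e},\qquad x_e=\frac{y_e\sigma_e}{\sqrt n}.$$
Here $|x_e|\le1$ and $1+\lambda x_e\ge1-\varepsilon$. Under $\mathbb P_\lambda(\cdot\mid\sigma)$, the summands of $W$ are independent and centered. Their second moments are at most $1/\{n(1-\varepsilon)\}$, and their fourth moments are at most $1/\{n(1-\varepsilon)^3\}$. Hence $\mathbb E_\lambda W^4\lesssim n^2(1-\varepsilon)^{-3}$, and Hölder's inequality gives
$$\mathbb E_0[1_B|Z'(\lambda)|]\le\mathbb E_\lambda[1_B|W|]\lesssim n^{1/2}(1-\lambda/\lambda^*)^{-3/4}\rho^{3/4}.$$
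Integrating over $I$ yields $\mathbb E_0[1_B\sup_IZ]\lesssim\rho+n^{1/2}\rho^{3/4}\to0$.

Adding the four bounds, and letting $n\to\infty$ and then $K_0\to\infty$, proves the lemma. ∎

**Proof of Theorems 1 and 2.** For $b<b'<1$, Lemma 3 and the portmanteau theorem give
$$\mathbb P\Big(\sup_{[b,b']}e^{X_d}>\delta\Big)\le\liminf_n\mathbb P_0\Big(\sup_{[b,b']}Z>\delta\Big).$$
Letting $b'\uparrow1$ and using Lemma 1, we obtain
$$
\sup_{b\le\lambda<1}e^{X_d(\lambda)}\to0\quad\text{in probability as }b\uparrow1.\tag{6}
$$
In particular, $\sup_{[0,1)}X_d$ is finite almost surely.

Since $Z(0)=e^{X_d(0)}=1$, both $\sup_{[0,\lambda^*]}Z$ and $\sup_{[0,1)}e^{X_d}$ equal the corresponding suprema over $[0,b]$, outside exceptional events. By Lemma 1 and (6), the probabilities of these events vanish as $n\to\infty$ and then $b\uparrow1$. Lemma 3 now shows that the first supremum converges in distribution to the second, jointly with $Z$ on compact subintervals. Lemma 2 then gives Theorem 1(a) and Theorem 2.

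If $n^{-2/3}\le p\le1/2$, then $d_n\ge n^{1/3}$, and the same argument applies on $[-\lambda^*,0]$ and $[-\lambda^*,\lambda^*]$. If $p>1/2$, pass to the complement graph. This preserves $\Lambda_n^\pm$ and reverses the constraint $u\ge w$. Since $X_\infty(-\,\cdot)$ and $X_\infty(\cdot)$ have the same law, Theorem 1(b) follows. ∎

**Proof of Corollary 1.** Given $\xi_4,\xi_5,\ldots$, the variable $\Lambda$ is a nondecreasing function of $\xi_3$. It is strictly increasing wherever it is positive, because the supremum is then approached away from $\lambda=0$. So $\Lambda$ has no atom in $(0,\infty)$. Also $\Lambda>0$ whenever $\xi_3>0$, so $c_\alpha$ exists.

Every sequence of densities in the stated range has a subsequence covered by Theorem 1(a) or (b). This gives the uniform convergence. ∎

### 5.3 Proof of Theorem 3

(a) By (3), $Z(\lambda_n)$ is bounded in $L^2(\mathbb P_0)$. Thus $\mathbb P_{\lambda_n}$ is contiguous to $\mathbb P_0$, and no test is consistent. For bounded continuous $g$, uniform integrability and the joint convergence proved above give
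$$\mathbb E_{\lambda_n}g(\Lambda_n)=\mathbb E_0[Z(\lambda_n)g(\Lambda_n)]\to\mathbb E\Big[e^{X_d(\lambda_0)}g\Big(2\sup_{[0,1)}X_d\Big)\Big].$$
The density $e^{X_d(\lambda_0)}$ changes the laws of the $\xi_k$ or $Y_k$ to those stated.

(b) Fix $b<1$. For large $n$, (4) and Jensen's inequality give $\mathbb E_0[Z(\lambda_n)\wedge1]\le\mathbb E_0[Z(b)\wedge1]$. Lemma 3 and (6) then imply $\mathbb E_0[Z(\lambda_n)\wedge1]\to0$. Hence, for every $x\ge1$,
$$\mathbb P_{\lambda_n}\{Z(\lambda_n)\le x\}\le x\,\mathbb E_0[Z(\lambda_n)\wedge1]\to0 .$$

Let $\zeta=N^{-1/2}\sum_ey_e$. Kullback–Leibler divergence is at most chi-square divergence, so $\log\{\max_qL(q,q)/L(p,p)\}\le\zeta^2$. Therefore $\Lambda_n\ge2\log Z(\lambda_n)-2\zeta^2$. Finally, $\mathbb E_{\lambda_n}\zeta^2=1$ by (2), since a nonempty even set has at least three edges. ∎

## 6 Proofs of the supporting lemmas

### 6.1 Proof of Lemma 2

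The function $\kappa(\lambda)=\operatorname{logit}u_\lambda-\operatorname{logit}w_\lambda$ increases from $-\infty$ to $\infty$ on $(-\sqrt{d_n},\sqrt{d_n})$. Every $(u,w)\in(0,1)^2$ therefore arises from a unique $(u_\lambda,w_\lambda)$ by adding a common number $s$ to both logits. Moreover, $u\ge w$ exactly when $\lambda\ge0$. Boundary points can be ignored, by continuity. With $|A|$ denoting the number of edges,
$$
\frac{\mathbb P_{u,w}(A\mid\sigma)}{\mathbb P_0(A)}=Z_\sigma(\lambda)\,e^{G(s)},\qquad G(s)=s|A|-\psi(s),\qquad\psi(s)=\log\mathbb E_\lambda\big(e^{s|A|}\mid\sigma\big).
$$

*Step 1: unbalanced labels.* Call $\sigma$ balanced if $|\sum_i\sigma_i|\le\sqrt n\log n$. Given $\sigma$, the likelihood depends on $A$ only through two edge counts. Hence $\sum_A\max_{u,w}\mathbb P_{u,w}(A\mid\sigma)\le(N+1)^2$. By Hoeffding's inequality,
$$\mathbb E_0\,\mathbb E_\sigma\Big[1\{\sigma\text{ unbalanced}\}\max_{u,w}\frac{\mathbb P_{u,w}(A\mid\sigma)}{\mathbb P_0(A)}\Big]\le2(N+1)^2e^{-(\log n)^2/2}\to0 .$$
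So unbalanced labels contribute $o_p(1)$ to $L(u,w)/\mathbb P_0(A)$ and to $Z(\lambda)$, uniformly in the parameters.

*Step 2: balanced labels and $|\lambda|\le\lambda^*$.* Put $V=Np(1-p)$, which tends to infinity, and $\zeta=(|A|-Np)/\sqrt V=O_p(1)$. Since $|\sum_e\sigma_e|\le n(\log n)^2$, we have, uniformly in $\lambda$ and $\sigma$,
$$\psi'(0)=Np+o(\sqrt V),\qquad\psi''(0)=V\{1+o(1)\},\qquad|\psi'''|\le\psi''.$$
Thus $G(x/\sqrt V)=\zeta x-x^2/2+o(1)$, uniformly for bounded $x$. As $G$ is concave, both $\sup_sG(s)$ and $G(\zeta/\sqrt V)$ equal $\zeta^2/2+o_p(1)$, uniformly in $\lambda$ and $\sigma$. The case $\lambda=0$ gives
$$\max_qL(q,q)/\mathbb P_0(A)=e^{\zeta^2/2+o_p(1)}.$$

*Step 3: balanced labels and $|\lambda|>\lambda^*$.* This case arises only if $\lambda^*=10<\sqrt{d_n}$. The inequality $\sqrt{1+x}\le1+x/2-x^2/16$ on $[-1,1]$ gives
$$\mathbb E_0Z_\sigma(\pm10)^{1/2}\le e^{-100(n-1)/32}.$$
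By Markov's inequality and a union bound, with probability tending to one, $Z_\sigma(\pm10)\le e^{-2n}$ for all $\sigma$.

The function $\kappa\mapsto\sup_s\log\{\mathbb P_{u,w}(A\mid\sigma)/\mathbb P_0(A)\}$ is concave, because the log-likelihood is jointly concave in the two logits. It is nonnegative at $\kappa=0$. By Step 2, with probability tending to one, it is at most $-n$ at $\kappa(\pm10)$ for every balanced $\sigma$. It is then at most $-n$ whenever $|\lambda|>10$.

Combining the three steps, and taking $s=\zeta/\sqrt V$ for the lower bound, gives
$$e^{\Lambda_n/2}=\{1+o_p(1)\}\sup_{[0,\lambda^*]}Z+o_p(1).$$
The supremum is at least one, so we may take logarithms. The other two cases are the same. ∎

### 6.2 Proof of Lemma 3

By (3) and Cauchy's formula, $\mathbb E_0\sup_{[-b,b]}|Z'|$ is bounded. Together with $Z(0)=1$, this gives tightness.

For the finite-dimensional distributions we follow Janson (1995). Let $S^\infty$ be the sequence of null limits in Lemma 6(a), and fix $|\lambda|<1$. The partial products defining $e^{X_d(\lambda)}$ are the likelihood ratios between the limit laws in that lemma. They form a martingale whose second moments increase to
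$$\mathbb Ee^{2X_d(\lambda)}=\exp\Big(\sum_{k\ge3}\frac{\lambda^{2k}}{2k}\Big).$$

Let $g$ be a bounded continuous function of finitely many coordinates, and write $S=(S_k)$. Lemma 6(a) gives
$$\mathbb E_0[Z(\lambda)g(S)]=\mathbb E_\lambda g(S)\to\mathbb E[e^{X_d(\lambda)}g(S^\infty)],\qquad \mathbb E_0g(S)^2\to\mathbb Eg(S^\infty)^2.$$
Expanding the square and using (3), we obtain
$$\limsup_n\mathbb E_0\{Z(\lambda)-g(S)\}^2\le\mathbb E\{e^{X_d(\lambda)}-g(S^\infty)\}^2 .$$
The right side can be made arbitrarily small by the choice of $g$. Applying this at finitely many values of $\lambda$ proves their joint convergence. ∎

### 6.3 Proof of Lemma 4

We use the following theorem of Liskevich and Perelmuter (1995). For $1<r<\infty$, a symmetric Markov semigroup extends analytically to a family of contractions $T_z$ on complex $L^r$, in the sector $|\arg z|<\arccos|1-2/r|$.

Put $\vartheta=\theta/D$ and $r=1+\vartheta$. Jensen's inequality under the measure $f\,d\mathbb P_0$ gives
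$$\mathbb E_0f^{1+\vartheta}\le(\mathbb E_0f^{1+\theta})^{1/D}\le e.$$
The sine of the sector's half-angle is $2\sqrt\vartheta/(1+\vartheta)\ge\sqrt\vartheta$. The sector therefore contains the open disc with center $\tau$ and radius $\tau\sqrt\vartheta$. Cauchy's estimate yields
$$
\mathbb E_0|\partial_\tau^3T_\tau f|\le C\tau^{-3}\vartheta^{-3/2}.\tag{7}
$$

The interval $[h,H]$ is a union of $O(\log(H/h))$ intervals of the form $[h',2h']$. We may therefore assume $H=2h$. On an interval of length $\ell$, every $C^3$ function $\varphi$ satisfies
$$\sup|\varphi|\le C\Big(\ell^{-1}\int|\varphi|+\ell^2\int|\varphi'''|\Big).$$
This follows from Taylor's formula and the equivalence of norms on quadratic polynomials.

Split $[h,2h]$ into $M$ equal intervals. Apply this inequality to $\varphi(\tau)=T_\tau f$ on each of them, and add the results. Taking expectations on $B$ and using (7),
$$\mathbb E_0\Big[1_B\sup_{[h,2h]}T_\tau f\Big]\le C\big(M\rho+M^{-2}\vartheta^{-3/2}\big).$$
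The choice $M=\lceil\vartheta^{-1/2}\rho^{-1/3}\rceil$ completes the proof. ∎

### 6.4 Proof of Lemma 5

Write $\theta=\theta_n$ and $r=1+\theta$. By the choice of $t_0$, we have $\varepsilon\le\varepsilon_0$ for a constant $\varepsilon_0<1$. Put
$$\eta=\mu^2\quad\text{if }\lambda>0,\qquad\eta=(1+\varepsilon^2)\mu^2\quad\text{if }\lambda<0 .$$
In the second case, $\varepsilon^2\le\frac32n^{-1/3}$. In both cases, $n\eta=1+t'$ with $0\le t'\le\min(1,Ct)$.

*Step 1: an interpolation.* For $J\in[-1,1]^N$, let $\mathcal Z=\mathbb E_\sigma\prod_e(1+J_e\sigma_e)$. Let $\nu_0$ be the null law of $\mu y_e$. Let $\nu_1$ put mass $\eta/2$ at each of $\pm1$ and the rest at $0$. Define
$$\Phi(x)=\mathbb E\mathcal Z^r,\qquad J_e\text{ i.i.d. with law }(1-x)\nu_0+x\nu_1 .$$
Then $\Phi(0)=\mathbb E_0Z(\lambda)^r$.

At $x=1$, the pairs with $J_e\neq0$ form a graph $G(n,\eta)$. Let $R$ be the dimension of its cycle space. Given this graph, $\mathcal Z$ equals $2^R$ with probability $2^{-R}$ and is zero otherwise. Hence $\Phi(1)=\mathbb E2^{\theta R}$.

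Let $\mathcal Z_e$ be $\mathcal Z$ with $J_e$ set to zero. Let $m_e\in[-1,1]$ be the mean of $\sigma_e$ under the corresponding Gibbs measure, with $m_e=0$ if $\mathcal Z_e=0$. Then $\mathcal Z=\mathcal Z_e(1+J_em_e)$, so
$$
\Phi'(x)=\sum_e\mathbb E\big[\mathcal Z_e^r\{g_1(m_e)-g_0(m_e)\}\big],\qquad g_i(m)=\int(1+zm)^r\,\nu_i(dz).
$$
Put $b_k=|\binom rk|$ and $\pi_k=\int z^k\,\nu_0(dz)$. The binomial series gives
$$
g_0(m)=1+\sum_{k\ge2}(-1)^kb_k\pi_km^k,\qquad g_1(m)=1+\eta\sum_{k\ge2\text{ even}}b_km^k .
$$
For $k\ge2$ we have $|\pi_k|\le\mu^2\varepsilon^{k-2}$, $b_k\le1$, and $b_{k+1}/b_k=(k-r)/(k+1)<1$. Steps 2 and 3 show that $\Phi'\ge-C\Phi$, which implies $\Phi(0)\le e^C\Phi(1)$.

*Step 2: the case $\lambda>0$.* Here $\pi_k\ge0$ for every $k$, because $\omega_k\ge0$. Also $\pi_k\le\eta$. Dropping the even terms gives
$$
\Phi'(x)\ge\sum_{k\ge3\text{ odd}}b_k\pi_k\sum_e\mathbb E[\mathcal Z_e^rm_e^k].\tag{8}
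$$

Let $\tilde m_{ij}$ be the mean of $\sigma_i\sigma_j$ under the full Gibbs measure, when $\mathcal Z>0$. The matrix $(\tilde m_{ij})$ is positive semidefinite with unit diagonal. So are its entrywise powers, and hence $\sum_e\tilde m_e^k\ge-n/2$. Moreover,
$$\mathcal Z^r\tilde m_e^k=\mathcal Z_e^r\,H_k(J_e,m_e),\qquad H_k(z,m)=(1+zm)^r\Big(\frac{m+z}{1+zm}\Big)^k,$$
where $H_k=0$ if $1+zm=0$, and the left side is zero if $\mathcal Z=0$.

The fraction lies in $[-1,1]$, so $|H_k|\le4$. Also $H_k(0,m)=m^k$, and $|\partial_z^2H_k|\le Ck^2$ for $|z|\le\varepsilon_0$. We use the first bound for $\nu_1$, and Taylor's formula for the centered law $\nu_0$. This gives
$$\Big|\int H_k(z,m)\,\nu_i(dz)-m^k\Big|\le Ck^2\mu^2,\qquad i=0,1 .$$
Jensen's inequality gives $\mathbb E\mathcal Z_e^r\le\Phi(x)$. Therefore
$$\sum_e\mathbb E[\mathcal Z_e^rm_e^k]\ge-\big(n/2+Ck^2\mu^2N\big)\Phi(x)\ge-Ck^2n\,\Phi(x).$$
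Substituting in (8) yields
$$\Phi'(x)\ge-Cn\mu^2\,\Phi(x)\sum_{k\ge3}k^2\varepsilon_0^{k-2}\ge-C\Phi(x).$$

*Step 3: the case $\lambda<0$.* Now $\varepsilon\le1/2$. Since $b_3\le b_2/3$ and $b_3\le4b_4$, we have $b_3^2\le2b_2b_4$. It follows that
$$b_3\varepsilon|m|^3\le\varepsilon^2b_2m^2+\tfrac12b_4m^4,\qquad\sum_{k\ge4}b_k\varepsilon^{k-2}|m|^k\le\tfrac12b_4m^4 .$$
Hence
$$g_0(m)-1\le\mu^2\{(1+\varepsilon^2)b_2m^2+b_4m^4\}\le g_1(m)-1,$$
and so $\Phi'\ge0$.

*Step 4: cycles in near-critical percolation.* It remains to prove
$$
\mathbb E2^{\theta R}\le n\,e^{5nt'^3}.\tag{9}
$$

Explore $G(n,\eta)$ breadth first. At step $s=1,\ldots,n$, take a node from the queue, or an unseen node if the queue is empty. Let $Q_s$ be the number of nodes then left in the queue. Reveal the edges from the current node to unseen nodes, and add the $V_s$ neighbors found to the queue. Then $Q_1=0$ and $Q_{s+1}=(Q_s+V_s-1)_+$, so
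$$Q_s=\max_{1\le i\le s}\ \sum_{j=i}^{s-1}(V_j-1).$$

Exactly $\sum_sQ_s$ pairs are never examined, and $R$ is the number of edges among them. Given the exploration, $R$ is binomial with parameters $\sum_sQ_s$ and $\eta$. Since $2^\theta-1\le\theta$,
$$\mathbb E2^{\theta R}\le\mathbb E\exp\Big(\theta\eta\sum_sQ_s\Big).$$

Given the past, $V_j$ is binomial with at most $n-j$ trials and success probability $\eta$. For $0\le\beta\le1$, the inequality $e^\beta-1\le\beta+\beta^2$ gives
$$\mathbb E\big[e^{\beta(V_j-1)}\mid\text{past}\big]\le\exp\{\beta(t'-j/n+2\beta)\}.$$
Take $\beta_s=(t'+s/n)/8$. Since $\sum_{j=i}^{s-1}j\ge(s-i)s/2$,
$$\mathbb Ee^{\beta_sQ_s}\le\sum_{i=1}^s\exp\Big\{\beta_s(s-i)\,\frac{5t'-s/n}{4}\Big\}\le n\,e^{5nt'^3}.$$
The last step holds because the exponent can be positive only when $s<5t'n$.

The weights $\theta\eta/\beta_s$ are at most $16\theta/s$, so their sum is at most one. Convexity of the exponential now gives (9). Together with $\Phi(0)\le e^C\Phi(1)$ and $t'\le Ct$, this proves the lemma. ∎

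### 6.5 Proof of Lemma 6

Let $U=\sum_{k=3}^K\phi_kS_k$ with $|\phi_k|\le1$, and suppose $|\lambda|\le\min(e^{1/K},\sqrt{d_n})$. Put
$$\kappa_j=\sum_{k=3}^K\frac{\phi_k^j}{2k}\big\{\omega_j^k+(\lambda\omega_{j+1})^k\big\}.$$
We claim that for each integer $r\ge1$ there is $a_r>0$ such that, uniformly for $K\le n^{a_r}$,
$$
\mathbb E_\lambda U^r=\sum_{\Pi}\prod_{P\in\Pi}\kappa_{|P|}+O_r(n^{-1/2}).\tag{10}
$$
Here $\Pi$ runs over the partitions of $\{1,\ldots,r\}$.

Expand $U^r$ over $r$-tuples of cycles $\gamma_1,\ldots,\gamma_r$. Let $\Gamma$ be their union, with edge set $E$ and node set $V$. Let $j_e$ be the number of these cycles that contain $e$. By (2),
$$
\mathbb E_\lambda\prod_{i=1}^rn^{-|\gamma_i|/2}y_{\gamma_i}=n^{-|E|}\sum_{F\subseteq E,\ F\text{ even}}\ \prod_{e\in F}\lambda\omega_{j_e+1}\prod_{e\in E\setminus F}\omega_{j_e}.\tag{11}
$$
The graph $\Gamma$ has minimum degree at least two, at most $r$ components, and at most $rK$ edges. Put $x=|E|-|V|$, so that $0\le x\le rK$. Then $\Gamma$ has at most $2^{x+r}$ even subgraphs, and (11) is at most $2^{x+r}e^rn^{-|E|}$ in absolute value.

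*Tuples with $x=0$.* Here any two of the cycles are equal or node-disjoint, and equality defines a partition $\Pi$. Expression (11) factorizes. A $k$-cycle that occurs $j$ times contributes $n^{-k}\{\omega_j^k+(\lambda\omega_{j+1})^k\}$. The number of ordered tuples of node-disjoint cycles of lengths $k_1,\ldots,k_l$ is
$$\{1+O_r(K^2/n)\}\prod_{i=1}^l\frac{n^{k_i}}{2k_i}.$$
These tuples give the main term of (10), with error $O_r(K^{r+2}/n)$.

*Tuples with $x\ge1$.* Suppress the nodes of degree two in those components of $\Gamma$ that are not cycles. This leaves a multigraph with at most $2x$ nodes and $3x$ edges. List the endpoints and length of each such edge, and the lengths of the remaining cycle components. This shows that $\Gamma$ has at most $(4x^2rK+1)^{3x}(K+1)^r$ isomorphism types.

Each type has at most $n^{|V|}$ copies. Each copy arises from at most $2^{r(x+r)}$ tuples, since every $\gamma_i$ is an even subgraph. The total contribution is at most $\sum_{x\ge1}\{(2K)^{C_r}/n\}^x$ for a constant $C_r$. This proves (10).

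(a) For fixed $K$, (10) shows that the $j$th cumulant of $U$ converges to $\lim_n\kappa_j$. Since $\omega_j\to d^{1-j/2}$ for $j\ge3$, these limits are the cumulants of the corresponding combination of the stated normal or Poisson variables. The method of moments and the Cramér–Wold device give the claim.

(b) Take $a=\min(1/4,a_1,\ldots,a_{30})$ and $\phi_k=1$. We have $|\kappa_j|\le C\log K$ for every $j$. Centering $U$ at $\kappa_1$ removes from (10) the partitions that contain a singleton. Hence
$$\mathbb E_\lambda(U-\kappa_1)^{30}\le C(\log K)^{15}.$$
Under $\mathbb P_0$ we have $\kappa_1=0$. For $\lambda\ge e^{-4/K}$,
$$\kappa_1\ge e^{-4}\sum_{k=3}^K\frac1{2k}\ge c\log K .$$
Markov's inequality gives the result with $B=\{U\le\frac c2\log K\}$. For $\mathbb P_{-\lambda}$, take $\phi_k=(-1)^k$. ∎

### 6.6 Proof of Lemma 7

Take the even length $k=2\lceil t^{-1}\log n\rceil$. Then $k\le3t^{-1}\log n$, $k^2/n\to0$ and $e^{tk}\ge n^2$.

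Let $v_kn^k$ be the number of $k$-cycles in the complete graph, so that $1/(4k)\le v_k\le1/(2k)$. By (2),
$$\operatorname{Var}_0S_k=v_k,\qquad\mathbb E_\lambda S_k=v_k\lambda^k.$$
Put $B=\{S_k\le v_ke^{tk}/2\}$. Chebyshev's inequality gives $\mathbb P_0(B^c)\le16k/n^4\le1/n$.

Now let $|\lambda|\ge e^t$, and consider $\mathbb E_\lambda y_\gamma y_{\gamma'}$ for two $k$-cycles. A set $F$ in (2) contributes only if
$$\gamma\triangle\gamma'\subseteq F\subseteq\gamma\cup\gamma'.$$
In that case $F\setminus(\gamma\triangle\gamma')$ is an even subset of $\gamma\cap\gamma'$. If $\gamma\neq\gamma'$, this subset is empty, so
$$\mathbb E_\lambda y_\gamma y_{\gamma'}=\mu^{2k-2|\gamma\cap\gamma'|}.$$
If $\gamma=\gamma'$, the expectation is $1+(\lambda\omega_3)^k\le2$.

Fix $\gamma$, and let $\gamma'$ be a uniformly random $k$-cycle. The preceding formulas give
$$
\frac{\operatorname{Var}_\lambda S_k}{(\mathbb E_\lambda S_k)^2}\le\frac2{v_k\lambda^{2k}}+\sum_{\emptyset\ne F\subsetneq\gamma}\Big(\frac n{\lambda^2}\Big)^{|F|}\mathbb P(F\subseteq\gamma').\tag{12}
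$$

Each $F$ in the sum consists of $j\ge1$ node-disjoint paths and has $|F|+j$ nodes. Generate $\gamma'$ from a uniform sequence of $k$ distinct nodes. Each path can be placed along this cyclic sequence in at most $2k$ ways. Hence
$$\mathbb P(F\subseteq\gamma')\le(2k)^j(n-k)^{-|F|-j}.$$
A path in $\gamma$ is determined by its starting point and its length. The sum in (12) is therefore at most
$$\sum_{j\ge1}\frac1{j!}\bigg[\frac{2k^2}{n-k}\sum_{\ell\ge1}\Big\{\frac n{\lambda^2(n-k)}\Big\}^{\ell}\bigg]^j\le\exp\Big(\frac{4k^2}{nt}\Big)-1 .$$
Here we used $n/(n-k)\le e^t$ and $\sum_{\ell\ge1}e^{-t\ell}\le1/t$.

Since $k^2/(nt)\le9(\log n)^2/(nt^3)\to0$, the right side of (12) is $O\{(\log n)^2/(nt^3)\}$. On $B$, the statistic $S_k$ is at most half its mean under $\mathbb P_\lambda$. Chebyshev's inequality completes the proof. ∎
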